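\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cG}{\mathcal G}
\newcommand{\pen}{\operatorname{pen}}
\newcommand{\eps}{\varepsilon}
\newcommand{\toD}{\stackrel{\mathcal D}{\rightarrow}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}{Assumption}

\title{Multiscale scanning in exponential families without a lower scale bound: Limit theory and exact rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the scale-penalized maximum of local likelihood ratio statistics for a field of $n^d$ independent observations from a natural exponential family. K\"onig, Munk and Werner derived a Gaussian approximation and a weak limit for this statistic when every scanned region has far more than $\log^{12}n$ points. We show that under a packing condition, satisfied by hypercubes, hyperrectangles, half-spaces and all VC classes, no lower scale bound is needed for a weak limit of the positive part, provided that the penalty constant is positive and at least the packing exponent. For hypercubes and hyperrectangles, and whenever the penalty constant exceeds that exponent, the statistic itself converges.

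This follows from a non-uniform Berry--Esseen bound in which the error of each scale is weighted by a bound on its probability of rejecting. For hypercubes and hyperrectangles with the minimax penalty, the Kolmogorov distance to the Gaussian statistic decays like a stretched exponential in $\log n$. For count data we determine both the exponent and its constant. Counterexamples show what fails without our assumptions.
\end{abstract}

\textit{Keywords:} exponential families, multiscale testing, scan statistic, Gaussian approximation, weak limit, small ball probability

\textit{AMS classification numbers:} Primary 60F05, 62E17, Secondary 60G15, 60G70.

\section{Introduction}
Let $Y_i\sim F_{\theta_i}$, $i\in I_n^d:=\{1,\dots,n\}^d$, be independent observations from a one-dimensional natural exponential family with densities $f_\theta$, and let $\theta_0$ be a known baseline. Given a system $\cR_n$ of non-empty subsets of $I_n^d$, one wants to find the regions on which the parameter differs from $\theta_0$, while controlling the probability of any false detection. Multiscale scan tests do this with critical values taken from a Gaussian model. This calibration has been justified after small regions are removed from the scan. We ask whether their removal is necessary, and how accurate the calibration is when they are kept.

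\subsection{Methodology}
Put
\[
N:=n^d,\qquad \ell(r):=\log(eN/r),\qquad L:=\ell(1),\qquad \pen_v(r):=\sqrt{2v\ell(r)}.
\]
The local and the multiscale statistics of \citet{KMW} are
\[
T_R:=\Big(2\log\frac{\sup_\theta\prod_{i\in R}f_\theta(Y_i)}{\prod_{i\in R}f_{\theta_0}(Y_i)}\Big)^{1/2},\qquad
T_n:=\max_{R\in\cR_n}\big[T_R-\pen_v(|R|)\big].
\]
For any field $x$ write $x^R:=|R|^{-1/2}\sum_{i\in R}x_i$. With i.i.d.\ standard normal $X_i$, the Gaussian version of $T_n$ is
\[
M_n:=\max_{R\in\cR_n}\big[|X^R|-\pen_v(|R|)\big].
\]
If $\cR_n$ consists of the non-empty sets $I_n^d\cap nR^*$, where $R^*$ runs through a system $\cR^*$ of Borel subsets of $[0,1]^d$, then the natural limit is
\[
M:=\sup_{R^*\in\cR^*,\,|R^*|>0}\Big[\frac{|W(R^*)|}{\sqrt{|R^*|}}-\sqrt{2v\log(e/|R^*|)}\Big].
\]
Here $W$ is white noise and $|R^*|$ is Lebesgue measure. We write $T_n^{[r]}$ and $M_n^{[r]}$ for the maxima over $|R|\ge r$, and $M^\delta$ for the supremum over $|R^*|\ge\delta$.

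The main results of \citet[Thms.~2.5 and 2.6]{KMW} assume the lower scale bound $\log^{12}n=o(r_n)$. They state that under the null hypothesis
\begin{equation}\label{eq:old}
T_n^{[r_n]}-M_n^{[r_n]}=O_{\PP}\big((\log^{12}n/r_n)^{1/10}\big)
\end{equation}
for a suitable coupling, and that $T_n^{[r_n]}\toD M$.

\subsection{Overview over the results}
Suppose that $\cR_n$ has packing exponent $w$ (Assumption \ref{ass:pack}), and that $v\ge w$ and $v>0$. Let
\[
\Delta_n(q):=\sup_{t\ge q}\big|\PP[T_n>t]-\PP[M_n>t]\big|,\qquad \Delta_n:=\sup_{q\in\R}\Delta_n(q),
\]
computed under the null hypothesis and with \emph{all} scales included, down to single observations. Theorem \ref{thm:approx} implies
\[
\Delta_n(q)\le CL^C\big(N^{-1/2}+N^{w-v}e^{-q\sqrt{2vL}}\big),\qquad q\ge0 .
\]
For fixed $q>0$ this is smaller than any power of $1/\log n$, and for $v>w$ it is polynomially small in $n$. The corresponding weak limit is Theorem \ref{thm:limit}.

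For hypercubes and hyperrectangles $w=1$, and $v=1$ is the choice that gives minimax detection in the Gaussian model. In this case $T_n\toD M$, and for integer valued observations
\[
\log\Delta_n\sim-c\,(\log n)^{\kappa/(2\kappa+2)},
\]
where $\kappa=2d+3$ for hypercubes, $\kappa=6d-1$ for hyperrectangles, and $c$ is given in Theorem \ref{thm:rates}. For intervals the exponent is $5/12$. The upper bound on $\Delta_n$ holds for every exponential family. We do not prove a matching lower bound for continuous observations.

Proposition \ref{prop:sharp} marks the limits of these results. If $v<w$, the approximation can fail even when $M_n$ is tight and all regions have $\log^{3-\eps}n$ points. Moreover, the packing condition must be imposed on the lattice. Its continuum version, used by \citet{KMW}, is not sufficient for a weak limit.

\subsection{Literature review and connections to existing work}
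The penalty, and the method of treating large and small scales separately, go back to \citet{DS}. \citet{DattaSen} proved that $M$ is finite for hyperrectangles with $v=1$. For exponential families in $d=1$, \citet{FMS} obtained the weak limit under $\log^3n=o(r_n)$.

The bound \eqref{eq:old} rests on a coupling of \citet{CCK14}. High-dimensional central limit theorems have since been improved by \citet{CCKK22}, and to nearly optimal form by \citet{CCKK26} and \citet{LM}. The theorem of \citet{CCKK26} readily lowers the exponent $12$ to any number above $3$ (Remark \ref{rem:card}). By Proposition \ref{prop:sharp}(a), arguments that use only the cardinality of $\cR_n$ cannot go below $3$. We also use that theorem, but after a local exponential change of measure. Such changes of measure go back to Cram\'er. They were applied to scan statistics by \citet{SY}, and recently to high-dimensional self-normalized maxima in the preprint arXiv:2612.20356.

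On the smallest scales we use the exact sub-Gaussian tail of $T_R$, due to \citet{RW} and \citet{W22}. Tail bounds of this kind give tightness and conservative critical values on suitable approximating systems; see \citet{W10}, \citet{RW} and \citet{WP}. By themselves they do not identify the null distribution. The likelihood ratio is essential here: \citet{KM} show that with standardized sums in place of $T_R$ the statistic can diverge, even for sub-Gaussian noise. They avoid a lower scale bound in $d=1$ by passing to a multiplicatively weighted statistic, for which they prove convergence above a threshold that depends on the noise.

\section{Theory}
\subsection{Setting and Assumptions}
The family is regular and minimal, and $\theta$ ranges over the natural parameter space. Probabilities refer to the null hypothesis $\theta_i\equiv\theta_0$. Let $Z_i$ be $Y_i$ standardized to mean $0$ and variance $1$, and put $\Lambda(\theta):=\log\EE e^{\theta Z_i}$ and $\gamma:=\EE Z_i^3$. Constants $c,C>0$ may change from line to line. They may depend on $d$, $v$, $F_{\theta_0}$ and the constants in the assumptions, but not on $n$. Since $T_n=M_n$ for Gaussian data, every bound for $T_n$ also applies to $M_n$.

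\begin{assumption}[Packing exponent]\label{ass:pack}
There are $w\ge0$ and $k_1,k_2>0$ such that for all $n$, $r\in[1,N]$ and $\eps\in(0,1]$ the following holds. Every collection of regions of $\cR_n$ with $|R|\le r$ and with $|R\triangle R'|>\eps r$ for $R\neq R'$ has at most
\[
k_1\,(\ell(r)/\eps)^{k_2}\,(N/r)^w
\]
members.
\end{assumption}

This is a lattice version of Assumption 3 of \citet{KMW}, weakened by a logarithmic factor. It is inherited by subsystems. The choice $\eps=1/(2r)$ gives
\begin{equation}\label{eq:count}
\#\{R\in\cR_n:|R|\le r\}\le k_1(2r\ell(r))^{k_2}(N/r)^w,
\end{equation}
and in particular $\#\cR_n\le CN^C$. For the weak limit we also use their Assumption 2.

\begin{assumption}[Regularity]\label{ass:reg}
$\cR_n$ is the discretization of a system $\cR^*$ of finite VC-dimension which contains a set of positive measure. For all $R^*\in\cR^*$ and $\eps>0$, the points of $[0,1]^d$ within distance $\eps$ of $\partial R^*$ form a set of measure at most $C\eps$.
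\end{assumption}

\begin{example}\label{ex:sets}
Assumption \ref{ass:pack} holds with $w=1$ for the hypercubes $\mathcal Q^*$ and the hyperrectangles $\mathcal S^*$, with $w=0$ for the half-spaces, and with $w=\nu$ for any system of VC-dimension $\nu$; see Appendix \ref{app}. The first three systems also satisfy Assumption \ref{ass:reg}.
\end{example}

\subsection{Limit theory}\label{sec:limit}
\begin{theorem}[Gaussian approximation on all scales]\label{thm:approx}
Let Assumption \ref{ass:pack} hold and let $v\ge0$. There is $C$ such that for all $n$ and all $q\in\R$,
\begin{equation}\label{eq:main}
\big|\PP[T_n>q]-\PP[M_n>q]\big|\le C(L+q^2)^C\max_{R\in\cR_n}\frac1{\sqrt{|R|}}\Big(\frac N{|R|}\Big)^{w}e^{-(q+\pen_v(|R|))^2/2}.
\end{equation}
\end{theorem}

\begin{cor}\label{cor:rate}
Let Assumption \ref{ass:pack} hold and let $v\ge w$.
\begin{itemize}
\item[(a)] Uniformly in $q\ge0$, $\ \Delta_n(q)\le CL^C\big(N^{-1/2}+N^{w-v}e^{-q\sqrt{2vL}}\big)$.
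\item[(b)] If $v>w$ and $\cR_n$ contains a region with at least $cN$ points, then $\Delta_n\le N^{-\min\{v-w,\,1/2\}}e^{C\sqrt L}$.
\end{itemize}
\end{cor}

\begin{theorem}[Weak limit]\label{thm:limit}
Let Assumptions \ref{ass:pack} and \ref{ass:reg} hold, with $v\ge w$ and $v>0$. Let $1\le r_n=o(N)$, for instance $r_n\equiv1$. Then $M<\infty$ almost surely and
\[
\max\{T_n^{[r_n]},0\}\toD\max\{M,0\}.
\]
If $v>w$, or if $M\ge0$ almost surely, then $T_n^{[r_n]}\toD M$. In particular, $T_n\toD M$ for hypercubes and hyperrectangles whenever $v\ge1$, and for half-spaces whenever $v>0$.
\end{theorem}

\begin{remark}
If $\Delta_n\to0$, the quantile coupling gives $T_n-M_n=O_{\PP}(\Delta_n)$, to be compared with \eqref{eq:old}. Indeed, the $p$-quantile of $T_n$ lies between the $(p\pm\Delta_n)$-quantiles of $M_n$. Since $M_n$ is a $1$-Lipschitz function of $X$, its $\Phi(z)$-quantile is $1$-Lipschitz in $z$ by the Gaussian isoperimetric inequality. Here $\Phi$ is the standard normal distribution function.
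\end{remark}

\subsection{Exact rates and sharpness}\label{sec:rates}
Define
\[
(\kappa,H):=\Big(2d+3,\ \frac{2\,(2d+2)!\,\mathcal P_d}{d\,e\sqrt{2\pi}}\Big)\ \text{ for }\mathcal Q^*,\qquad
(\kappa,H):=\Big(6d-1,\ \frac{4\,(6d-2)!}{8^d(d-1)!\,e\sqrt{2\pi}}\Big)\ \text{ for }\mathcal S^*.
\]
Here $\mathcal P_d\in(0,\infty)$ is the Pickands-type constant in \eqref{eq:pickands} below, and $\mathcal P_1=1/4$.

\begin{theorem}[Hypercubes and hyperrectangles]\label{thm:rates}
Let $\cR^*$ be $\mathcal Q^*$ or $\mathcal S^*$, with all scales included.
\begin{itemize}
\item[(a)] If $1\le v<3/2$ and $q>0$ is fixed, then $\log\Delta_n(q)\le-(v-1)L-q\sqrt{2vL}+O(\log L)$.
\item[(b)] If $v=1$, then
\[
\log\Delta_n\le-(1+o(1))\,\frac{\kappa+1}{\kappa}\,(\kappa H)^{1/(\kappa+1)}\,(2L)^{\kappa/(2\kappa+2)}.
\]
\item[(c)] If $0\le v<1$, then $T_n$ and $M_n$ both equal $(1-\sqrt v)\sqrt{2L}+O_{\PP}(L^{-1/2}\log L)$.
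\end{itemize}
If the $Y_i$ are integer valued, as for Bernoulli and Poisson fields, then (a) and (b) hold with equality.
\end{theorem}

For these systems, therefore, a coupling with $T_n-M_n=o_{\PP}(1)$ exists for every $v\ge0$ without a lower scale bound. We do not determine their exact rate for $v\ge3/2$. The term $N^{-1/2}$ in Corollary \ref{cor:rate} is needed in general, as Bernoulli data on the single region $I_n^d$ show.

\begin{remark}
Let $v=1$ in Theorem \ref{thm:rates}, and reject when $T_n$ exceeds the $(1-\alpha)$-quantile of $M_n$. The size of this test is within $\Delta_n$ of $\alpha$. If a fixed parameter $\theta_1\ne\theta_0$ is present on a growing region $R\in\cR_n$, then $T_R^2/(2|R|)$ tends in probability to the Kullback--Leibler divergence $K(F_{\theta_1},F_{\theta_0})$. So the test detects such anomalies as soon as $|R|\ge(1+\eps)\log N/K(F_{\theta_1},F_{\theta_0})$.
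\end{remark}

\begin{prop}\label{prop:sharp}
In (a) and (b) let $d=1$ and $\gamma>0$, as for Poisson data.
\begin{itemize}
\item[(a)] For each $a\in(1,3)$ there are systems with $w=5/8$, whose regions all have size of order $L^a$, such that for $v=9/16$ we have $M_n=o_{\PP}(1)$ and $\PP[M_n>0]\to0$, but $\PP[T_n>0]\to1$. If $a<2$, then $T_n\to\infty$ in probability.
\item[(b)] There are systems with $v=w=1/2$ and a level $q<0$ such that $\PP[M_n>q]\to0$ and $\PP[T_n>q]\to1$.
\item[(c)] For $d=2$ and $v=1$ there is a system $\cR^*$ satisfying Assumptions 1--3 of \citet{KMW} for which $M<\infty$ almost surely, but $M_n^{[\sqrt n]}\to\infty$ in probability.
\end{itemize}
\end{prop}

Part (b) explains why we restrict to positive levels when $v=w$. Part (c) shows that the weak limit theorem of \citet{KMW} needs an additional hypothesis on the discretized system. By Example \ref{ex:sets}, their three examples are not affected.

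\section{Auxiliary results}
\begin{lem}\label{lem:local}
There are $s_0>0$ and an analytic function $\chi(s)=s+\gamma s^2/6+O(s^3)$ on $[-s_0,s_0]$ with $1/2\le\chi'\le2$, such that every region with $b$ points satisfies:
\begin{itemize}
\item[(a)] $\PP[T_R>t]\le2e^{-t^2/2}$ for all $t\ge0$.
\item[(b)] For $0\le t\le s_0\sqrt b$, we have $T_R\le t$ if and only if $\chi(-t/\sqrt b)\le Z^R/\sqrt b\le\chi(t/\sqrt b)$.
\item[(c)] For $1\le t\le s_0\sqrt b$, we have $\PP[Z^R/\sqrt b>\chi(t/\sqrt b)]\ge c\,t^{-1}e^{-t^2/2}$.
\end{itemize}
\end{lem}

We use two known facts about products of intervals $\mathcal I\subset\R^p$. The first is Nazarov's inequality \citep[Lemma A.1]{CCK17}: for a Gaussian vector whose coordinates have variance at least $1/2$, moving all endpoints by at most $\eta$ changes the probability of $\mathcal I$ by at most $C\eta\sqrt{\log(ep)}$.

The second is contained in \citet[Thm.~1]{CCKK26}. Let $S$ be a sum of independent centered vectors in $\R^p$ whose coordinates are bounded by $\delta$ in absolute value. Suppose that the coordinates of $S$ have variance one, and let $G$ be centered Gaussian with the same covariance. Then, with an absolute constant,
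\begin{equation}\label{eq:cckk}
\sup_{\mathcal I}\big|\PP[S\in\mathcal I]-\PP[G\in\mathcal I]\big|\le C\delta\log^{3/2}(ep)\sqrt{1+\log_+(1/\delta)}.
\end{equation}

\begin{lem}\label{lem:clt}
Let $\cR$ be a system of at most $CN^C$ regions, each with at least $r\ge1$ points. Let $\zeta_i$ be independent and centered, with variances $s_i^2\in[1/2,2]$ and $\EE e^{c|\zeta_i|}\le C$. Put $G_i=s_iX_i$. Then for every product of intervals $\mathcal I$,
\[
\big|\PP[(\zeta^R)_{R\in\cR}\in\mathcal I]-\PP[(G^R)_{R\in\cR}\in\mathcal I]\big|\le C(L\log2r)^{3/2}r^{-1/2}.
\]
\end{lem}

\begin{remark}\label{rem:card}
If we assume only $\#\cR_n\le CN^C$, the same bound holds for the Kolmogorov distance between $T_n^{[r]}$ and $M_n^{[r]}$. One may assume $r\ge L^3$. Levels above $C\sqrt L$ are handled by Lemma \ref{lem:local}(a) and a union bound. The other levels are handled by Lemmas \ref{lem:local}(b) and \ref{lem:clt} and Nazarov's inequality.
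\end{remark}

Next we group similar regions into cells. For $q\in\R$ put
\[
u_R:=q+\pen_v(|R|),\qquad\lambda:=L+q^2,\qquad\pi_R:=(N/|R|)^we^{-u_R^2/2},
\]
and suppose that $u_R\ge0$ for all $R\in\cR_n$. Note that $u_R\le C\sqrt\lambda$. Call $R$ \emph{tiny} if $|R|<C_0\lambda^3$, where $C_0$ is a large constant. If $R$ is not tiny, then by Lemma \ref{lem:local}(b) the event $T_R>u_R$ means that $\sigma Z^R>u_R^\sigma$ for a sign $\sigma=\pm1$, where
\begin{equation}\label{eq:thr}
u_R^\sigma:=\sigma\sqrt{|R|}\,\chi\big(\sigma u_R/\sqrt{|R|}\big)=u_R+O\big(\lambda/\sqrt{|R|}\big).
\end{equation}
A \emph{dyadic range} is an interval $(r/2,r]$ with $r=2^{-k}N\ge1$ and $k\in\mathbb N_0$.

\begin{lem}[Cells]\label{lem:cells}
Let Assumption \ref{ass:pack} hold and fix $A\ge1$. Then the following hold, with constants independent of $q$.
\begin{itemize}
\item[(a)] $\sum_{R\text{ tiny}}e^{-u_R^2/2}\le C\lambda^C\max_{R\text{ tiny}}\pi_R$.
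\item[(b)] The non-tiny regions with size in a dyadic range $(r/2,r]$ can be partitioned into at most $C\lambda^C(N/r)^w$ cells, each containing a region called its center. There is $h=C\lambda^{-1/2}$ such that, outside one event of probability at most $e^{-A\lambda}$,
\[
\sigma Z^R>u_R^\sigma\quad\Longrightarrow\quad\sigma Z^B\ge u_B-h
\]
for both signs and all non-tiny $R$, where $B$ is the center of the cell of $R$.
\item[(c)] Outside the same event, $\{T_n>q\}$ is covered by events $E_B$, indexed by some of the regions $B\in\cR_n$, such that $E_B$ depends only on $(Y_i)_{i\in B}$ and $\sum_B\PP[E_B]\le C\lambda^C\max_R\pi_R$.
\end{itemize}
\end{lem}

Write $\Psi_r(q):=\PP[T_n^{[r]}\le q]$. The large scales are almost independent of any small set of observations.

\begin{lem}[Decoupling]\label{lem:dec}
Fix $A\ge1$. Let the event $E$ depend only on $(Y_i)_{i\in B}$, where $B\subset I_n^d$. If $n$ is large, $r\ge L^2$ and $CL|B|/\sqrt r\le\eta\le q\le A$, then
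\[
\PP[E]\,\Psi_r(q-\eta)-N^{-A}\le\PP[E,\ T_n^{[r]}\le q]\le\PP[E]\,\Psi_r(q+\eta)+N^{-A}.
\]
\end{lem}

\begin{lem}[Discretization]\label{lem:disc}
Under Assumption \ref{ass:reg} and for large $n$, one can couple $X$ and $W$ so that, with probability at least $1-1/n$,
\[
M^{2\delta}-n^{-1/5}\le M_n^{[\delta N]}\le M^{\delta/2}+n^{-1/5}\qquad\text{for all }\delta\ge n^{-1/2}.
\]
\end{lem}

Finally, we need the lower tail of the limit.

\begin{theorem}[Lower tail]\label{thm:ball}
Let $\cR^*$ be $\mathcal Q^*$ or $\mathcal S^*$, let $v=1$, and put $\delta(q)=\exp(-q^{-3})$. As $q\searrow0$,
\[
\log\PP[M\le q]\sim\log\PP[M^{\delta(q)}\le q]\sim-Hq^{-\kappa}.
\]
In particular $M>0$ almost surely, and $\PP[M\le q]>0$ for all $q>0$.
\end{theorem}

\section{Proofs}
\subsection{Proof of the auxiliary results}
\begin{proof}[Proof of Lemma \ref{lem:local}]
Part (a) is Theorem 2(a) of \citet{W22}. Let $J$ be the Legendre transform of $\Lambda$, so that $T_R^2=2bJ(Z^R/\sqrt b)$. The function $J$ is convex, and near zero it is analytic with $J(x)=x^2/2-\gamma x^3/6+O(x^4)$. Taking for $\chi$ the local inverse of $x\mapsto\operatorname{sgn}(x)\sqrt{2J(x)}$ gives (b).

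For (c) put $x=\chi(t/\sqrt b)$ and choose $\theta$ with $\Lambda'(\theta)=x$. Then $\theta\sqrt b\le Ct$. Let $\mathbb Q$ be the law under which each $Z_i$, $i\in R$, is exponentially tilted by $\theta$. Since $bJ(x)=t^2/2$,
\[
\PP[Z^R>\sqrt b\,x]\ge e^{-t^2/2-C}\,\mathbb Q[0<Z^R-\sqrt b\,x\le1/t].
\]
By the classical Berry--Esseen theorem the last probability is at least $c/t-C/\sqrt b$. This is at least $c/(2t)$ if $s_0$ is small.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:clt}]
Let $\zeta_i'=\zeta_i\mathbf 1\{|\zeta_i|\le C_1\log2r\}$ with $C_1$ large. Let $\tilde\zeta_i=\alpha_i(\zeta_i'-\EE\zeta_i')$, where $\alpha_i>0$ restores the variance $s_i^2$. The exponential moment bound gives $|\alpha_i-1|+|\EE\zeta_i'|\le Cr^{-1/2}$. It also shows that the centered variables $\xi_i=\zeta_i-\tilde\zeta_i$ satisfy $\EE\xi_i^2e^{c|\xi_i|}\le C/r$.

Hence $\EE e^{t\xi_i}\le e^{Ct^2/r}$ for $|t|\le c$. Taking $t=\pm c\sqrt{r/|R|}$ gives $\EE\exp(\pm c\sqrt r\,\xi^R)\le C$. Therefore $\max_R|\xi^R|\le CL/\sqrt r$ with probability at least $1-1/N$. Now apply \eqref{eq:cckk} to the standardized $\tilde\zeta^R$ with $\delta=Cr^{-1/2}\log2r$, and remove the shift $CL/\sqrt r$ by Nazarov's inequality.
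\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:cells}]
(a) Apply \eqref{eq:count} to each of the at most $C_0\lambda^3$ sizes.

(b) Among the non-tiny regions of the range, take as centers a maximal collection whose pairwise symmetric differences exceed $r/\lambda^2$. Assumption \ref{ass:pack} bounds their number. Assign each $R$ to a center $B$ with $|R\triangle B|\le r/\lambda^2$. Then $|u_R-u_B|\le C\lambda^{-2}$, so $|u_R^\sigma-u_B|\le C\lambda^{-1/2}$ by \eqref{eq:thr}. Moreover $Z^R-Z^B=\sum_ic_iZ_i$ with $|c_i|\le\lambda^{-3/2}$ and
\begin{equation}\label{eq:metric}
\sum_ic_i^2=2-\frac{2|R\cap B|}{\sqrt{|R||B|}}\le\frac{2|R\triangle B|}{r}.
\end{equation}
The right-hand side is at most $2\lambda^{-2}$, so $\EE\exp(\pm c\lambda^{3/2}(Z^R-Z^B))\le e^{C\lambda}$. There are at most $e^{C\lambda}$ regions. By Markov's inequality and a union bound, all $|Z^R-Z^B|$ are at most $C\lambda^{-1/2}$ outside an event of probability $e^{-A\lambda}$.

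(c) Take $E_B=\{T_B>u_B\}$ for tiny $B$, and $E_B=\{|Z^B|\ge u_B-h\}$ for centers $B$. For a center with $b$ points,
\begin{equation}\label{eq:mgf}
\log\EE e^{\pm u_BZ^B}=b\Lambda(\pm u_B/\sqrt b)=u_B^2/2+O(\lambda^{3/2}/\sqrt b).
\end{equation}
As $b\ge\lambda^3$ and $u_Bh\le C$, Markov's inequality gives $\PP[E_B]\le Ce^{-u_B^2/2}$. For tiny $B$ the same bound is Lemma \ref{lem:local}(a). There are at most $CL$ dyadic ranges, so the claim follows from (a) and (b).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:dec}]
Replace $(Z_i)_{i\in B}$ by an independent copy. The new field is independent of $E$. With probability at least $1-N^{-A}$, all old and new values are $O(L)$. In that case each $Z^R$ with $|R|\ge r$ changes by at most $\eta/2$. All thresholds involved are $O(\sqrt L)$, so Lemma \ref{lem:local}(b) applies. Since $\chi'\ge1/2$, raising a threshold by $\eta$ moves both endpoints of the admissible interval for $Z^R$ outwards by at least $\eta/2$. This gives both inequalities.
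\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:disc}]
Let $X_i=\sqrt N\,W(Q_i)$, where $Q_i=\prod_j((i_j-1)/n,i_j/n]$. For $R=I_n^d\cap nR^*$ put $\hat R=\bigcup_{i\in R}Q_i$. Then $|\hat R|=|R|/N$ and $X^R=W(\hat R)/|\hat R|^{1/2}$. Every point of $\hat R\triangle R^*$ is within distance $\sqrt d/n$ of $\partial R^*$, so $|\hat R\triangle R^*|\le C/n$.

By the VC property, $W(R^*)$ and $W(\hat R)-W(R^*)$, as processes indexed by $R^*$, have $\eps$-covering numbers at most $C(n/\eps)^C$. Their variances are at most $1$ and $C/n$. By the inequalities of Dudley and Borell, with probability at least $1-1/n$,
\[
\sup|W(R^*)|\le C\sqrt L\qquad\text{and}\qquad\sup|W(\hat R)-W(R^*)|\le C\sqrt{L/n}.
\]
On this event the penalized statistics of $R$ and $R^*$ differ by at most $C\sqrt L\,n^{-1/4}$ whenever $|R^*|\ge n^{-1/2}/2$. Finally, $|R^*|\ge2\delta$ implies $|R|\ge\delta N$, which in turn implies $|R^*|\ge\delta/2$.
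\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ball}]
Extend $W$ to $\R^d$. Let $m=1$ for hypercubes and $m=d$ for hyperrectangles. Describe a box by its lower corner $x$ and by $s\in\R^m$, its side lengths being $e^{-s_j}$. For hypercubes all $s_j$ equal $s$. Write $e^{-[s]}$ for the volume and $\xi(x,s)$ for the standardized white noise of the box. By \citet[Props.~1 and 2]{Kab}, for a compact set $K$ of positive Jordan measure and $u\to\infty$,
\begin{equation}\label{eq:pickands}
\PP\Big[\sup_K\xi>u\Big]\sim\frac{\beta}{\sqrt{2\pi}}\,u^{2(d+m)-1}e^{-u^2/2}\int_Ke^{[s]}\,dx\,ds.
\end{equation}
Here $\beta=4^{-d}$ for hyperrectangles, and $\beta=\mathcal P_d$ (denoted $E_d$ there) for hypercubes. For $\sup_K|\xi|$ the right-hand side is doubled. Indeed, correlations are non-negative, so Borell's inequality for $\xi(x,s)-\xi(x',s')$ bounds the probability of exceedances of both signs by $e^{-u^2+Cu}$.

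\textit{Step (i): Blocks.} Fix a small $\eps>0$. For $k\in\mathbb N_0^m$ put $h_j=e^{-\eps k_j}$ and $\ell_k=1+[\eps k]$. For integers $0\le z_j<1/h_j$ define
\[
K_{k,z}=\prod_{j=1}^d[h_jz_j,h_j(z_j+1)]\times(\eps k+[0,\eps]^m).
\]
Define the shrunken block $K'_{k,z}$ in the same way, with $z_j+1-\eps$ and $[0,\eps-\eps^2]^m$ in place of $z_j+1$ and $[0,\eps]^m$. By scaling, the law of $\xi$ on either kind of block does not depend on $(k,z)$. The blocks $K_{k,z}$ cover all boxes in $[0,1]^d$. On $K_{k,z}$ the threshold $q+\sqrt{2(1+[s])}$ lies between
\[
u_k=q+\sqrt{2\ell_k}\qquad\text{and}\qquad u_k'=q+\sqrt{2(\ell_k+d\eps)}.
\]
Let $\min_jk_j\to\infty$ and $q\to0$. There are then $(1+o(1))e^{\ell_k-1}$ values of $z$. By \eqref{eq:pickands}, the sum over $z$ of the probabilities that $\sup|\xi|$ exceeds the threshold is $(1+O(\eps)+o(1))g_q(k)$. This holds for either kind of block and either threshold, with
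\[
g_q(k)=\frac{2\beta\eps^m}{e\sqrt{2\pi}}\,(2\ell_k)^{d+m-1/2}e^{-q\sqrt{2\ell_k}}.
\]
The image of Lebesgue measure on $\R_+^m$ under $s\mapsto[s]$ has density $1/d$ for hypercubes and $y^{d-1}/(d-1)!$ for hyperrectangles. Passing to the Riemann integral and substituting $t=\sqrt{2y}$ gives $\sum_kg_q(k)\sim Hq^{-\kappa}$. The indices for which all $\eps k_j$ lie in $[A^{-1}q^{-2},Aq^{-2}]$ contribute $(H_A+o(1))q^{-\kappa}$, where $H_A\nearrow H$ as $A\to\infty$.

\textit{Step (ii): Lower bound.} The Gaussian correlation inequality \citep{Royen} states that symmetric convex sets are positively correlated under a centered Gaussian law. It gives
\[
\PP[M\le q]\ge\prod_{k,z}(1-p(u_k)),\qquad p(u):=\PP\Big[\sup_{K_{0,0}}|\xi|>u\Big].
\]
A continuous centered Gaussian field on a compact set charges every ball around zero, so $p(u_k)\le p(\sqrt2)<1$. Hence $-\sum_z\log(1-p(u_k))\le C_\eps g_q(k)$ for all $k$ and $q\le1$. Indices with bounded $\min_jk_j$ therefore contribute $o(q^{-\kappa})$. By Step (i),
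\[
\log\PP[M\le q]\ge-(1+O(\eps)+o(1))Hq^{-\kappa}.
\]

\textit{Step (iii): Upper bound.} Fix $A$, and use only the $k$ with all $\eps k_j\in[A^{-1}q^{-2},Aq^{-2}]$. The constants $c,C$ may now depend on $A$ and $\eps$. For small $q$ the boxes concerned have volume at least $\delta(q)$.

Divide $[0,1]^d$ into $P^d$ congruent cubes, where $P=\lceil q^{-\kappa-1}\rceil$. In one such cube, consider the events $E_{k,z}=\{\sup_{K'_{k,z}}|\xi|>u_k'\}$ for the blocks whose boxes all lie in that cube. As $h_j\le\exp(-q^{-2}/A)$, boundary effects are negligible. So the probabilities of these events add up to
\[
\mu=(1+O(\eps)+o(1))P^{-d}H_Aq^{-\kappa}=o(1).
\]
Each of them is at least $ce^{-\ell_k}$, because $q\sqrt{\ell_k}$ is bounded.

We claim that the pairwise intersections have total probability $o(\mu)$. Blocks without overlapping boxes are independent and contribute at most $\mu^2$. For two overlapping blocks with thresholds $u,\tilde u$, let $\rho$ be the largest correlation between them. On the product of the two blocks, the fields $\pm u\xi\pm\tilde u\tilde\xi$ have variance at most $(1+\rho)(u^2+\tilde u^2)$ and expected supremum at most $C/q$. If both events occur, one of these fields exceeds $u^2+\tilde u^2$. Borell's inequality yields
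\[
\PP[E_{k,z}\cap E_{\tilde k,\tilde z}]\le\exp\Big(-\frac{\ell_k+\ell_{\tilde k}}{1+\rho}+\frac Cq\Big).
\]
Fix $(k,z)$. For each $\tilde k$, the number of overlapping blocks is at most
\[
C\prod_j\max\{1,h_j/\tilde h_j\}\le C\exp(\ell_{\tilde k}-q^{-2}/A).
\]
We have $\ell_k,\ell_{\tilde k}\le2dAq^{-2}$, and there are $O(q^{-2m})$ values of $\tilde k$. So the overlapping blocks with $\rho\le1/(8dA^2)$ contribute at most
\[
Cq^{-2m}\exp\big(-\ell_k-q^{-2}/(2A)+C/q\big)=o(e^{-\ell_k}).
\]
Since $\rho\le C\exp(-\eps\|k-\tilde k\|_\infty/2)$, only boundedly many blocks remain, and for them $|\ell_k-\ell_{\tilde k}|\le C$. Because the blocks were shrunk, $\rho\le e^{-\eps^2/2}$ if $\tilde k\ne k$, and $\rho\le\sqrt{1-\eps}$ if $\tilde k=k$ and $\tilde z\ne z$. As $\ell_k\ge q^{-2}/A$, these blocks also contribute $o(e^{-\ell_k})$. The claim follows.

By Bonferroni's inequality and the independence of the $P^d$ cubes,
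\[
\log\PP[M\le q]\le\log\PP[M^{\delta(q)}\le q]\le-(1+O(\eps)+o(1))H_Aq^{-\kappa}.
\]
Let $A\to\infty$ and $\eps\to0$.
\end{proof}

\subsection{Proofs of Section \ref{sec:limit}}
We decompose the rejection event according to the first cell that rejects, going from large to small scales. The event attached to a cell then involves no region much smaller than its center, so Lemma \ref{lem:clt} can be applied at the scale of that center.

\begin{proof}[Proof of Theorem \ref{thm:approx}]
If some $u_R$ is negative, both probabilities equal one. So let all $u_R\ge0$. Denote the maximum in \eqref{eq:main} by $\Xi=\max_R|R|^{-1/2}\pi_R$. As $\Xi\ge e^{-C\lambda}$, we can fix $A$ in Lemma \ref{lem:cells} with $e^{-A\lambda}\le\Xi$. We use the same cells and the same $h$ for $Z$ and $X$. By Lemmas \ref{lem:local}(a) and \ref{lem:cells}(a), deleting the tiny regions changes each probability by at most $C\lambda^C\Xi$. We may thus assume that there are none.

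\textit{Step (i): Decomposition.} Enumerate the pairs of a cell and a sign, with larger dyadic ranges first. Let $B_j$ and $\sigma_j$ be the center and the sign of the $j$th pair. Let $\cG_j$ be the event that $\sigma Z^R\le u_R^\sigma$ for all $(R,\sigma)$ in the first $j$ pairs, and put $\mathcal D_j=\cG_{j-1}\setminus\cG_j$. The $\mathcal D_j$ partition $\{T_n>q\}$. By Lemma \ref{lem:cells}(b),
\[
\Big|\PP[T_n>q]-\sum_jp_j\Big|\le\Xi,\qquad p_j:=\PP[\mathcal D_j,\ \sigma_jZ^{B_j}\ge u_{B_j}-h].
\]
The same holds for $M_n$, with $\cG_j'$, $\mathcal D_j'$ and $p_j'$ defined from $X$ and the thresholds $u_R$. We shall prove
\begin{equation}\label{eq:cell}
|p_j-p_j'|\le C\lambda^3|B_j|^{-1/2}e^{-u_{B_j}^2/2}.
\end{equation}
Summing this over the cells of each of the at most $CL$ dyadic ranges gives $C\lambda^C\Xi$, as required.

\textit{Step (ii): Change of measure.} Fix $j$, and write $B=B_j$, $b=|B|$, $u=u_B$ and $\theta=u/\sqrt b$. We take $\sigma_j=1$; for the other sign replace $Z,X$ by $-Z,-X$. Let $\mathbb Q$ have density $\exp(uZ^B-b\Lambda(\theta))$, and let $\mathbb Q'$ have density $\exp(uX^B-u^2/2)$. The sets $I_y=\{z\ge u-h:e^{-u(z-u)}>y\}$ are intervals, and
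\[
p_j=e^{b\Lambda(\theta)-u^2}\int_0^{e^{uh}}\mathbb Q[\mathcal D_j,\ Z^B\in I_y]\,dy,\qquad
p_j'=e^{-u^2/2}\int_0^{e^{uh}}\mathbb Q'[\mathcal D_j',\ X^B\in I_y]\,dy.
\]
Here $e^{uh}\le C$. By \eqref{eq:mgf}, the ratio of the two prefactors is $1+O(\lambda^{3/2}/\sqrt b)$. Since $\cG_j\subset\cG_{j-1}$, it suffices to show, for every interval $I$ and $k\in\{j-1,j\}$, that
\begin{equation}\label{eq:tilted}
\big|\mathbb Q[\cG_k,\ Z^B\in I]-\mathbb Q'[\cG_k',\ X^B\in I]\big|\le C\lambda^3/\sqrt b.
\end{equation}

\textit{Step (iii): Comparison of the tilted fields.} The events in \eqref{eq:tilted} are products of intervals for the sums over regions with more than $b/2$ points. Under $\mathbb Q$ the $Z_i$ are independent, and their law outside $B$ is unchanged. On $B$ they have mean $\Lambda'(\theta)=\theta+O(\theta^2)$ and variance $s^2=\Lambda''(\theta)=1+O(\theta)$. As $C_0$ is large, $\theta$ is small, so they have uniformly bounded exponential moments. We make three replacements.

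First, by Lemma \ref{lem:clt}, we may replace $Z_i$ by $\Lambda'(\theta)+sX_i$ on $B$ and by $X_i$ elsewhere, with standard normal $X_i$. This costs at most $CL^3/\sqrt b$.

Second, we replace $s$ by $1$. Conditionally on $(X_i)_{i\notin B}$, the event is empty or has the form $\{s\,(X^{R\cap B})_R\in\mathcal I\}$. Here $\mathcal I$ is a product of intervals not depending on $s$, and $R$ runs through regions meeting $B$. The variables $X^{R\cap B}$ are standard normal, and they are all bounded by $C\sqrt L$ with probability at least $1-1/N$. By Nazarov's inequality the cost is at most $C|s-1|L+C/N\le C\lambda^{3/2}/\sqrt b$.

Third, we replace $\Lambda'(\theta)$ by $\theta$ and $u_R^\sigma$ by $u_R$. The mean of the standardized sum over $R$ changes by at most $C\theta^2|R\cap B|/\sqrt{|R|}\le C\lambda/\sqrt b$. By \eqref{eq:thr}, the thresholds also change by at most $C\lambda/\sqrt b$. By Nazarov's inequality the cost is at most $C\lambda^{3/2}/\sqrt b$.

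The resulting field is $\theta\mathbf 1_B+X$, whose law is that of $X$ under $\mathbb Q'$. This proves \eqref{eq:tilted}, and hence \eqref{eq:cell}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rate}]
At level $t$, the maximum in \eqref{eq:main} is at most
\begin{equation}\label{eq:ell}
CN^{-1/2}e^{-t^2/2}\max_{1\le\ell\le L}\exp\big((\tfrac12+w-v)\ell-t\sqrt{2v\ell}\big).
\end{equation}
For $t\ge0$ the exponent is convex in $\ell$, so it is largest at $\ell=1$ or $\ell=L$. Also $(L+t^2)^Ce^{-t^2/2}\le C'L^C$. This gives (a). For bounded $t<0$, \eqref{eq:ell} is at most $N^{-\min\{v-w,1/2\}}e^{C\sqrt L}$. For $t<-\pen_v(cN)$ both probabilities equal one. This gives (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
Call a level $q$ admissible if $q>0$ or $v>w$. For admissible $q$, Theorem \ref{thm:approx} and \eqref{eq:ell} give
\begin{equation}\label{eq:transfer}
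\PP[T_n^{[r_n]}>q]-\PP[M_n^{[r_n]}>q]\to0.
\end{equation}

Consider a dyadic range $(r/2,r]$ for which $\ell=\ell(r)$ is large. By \eqref{eq:metric} and Assumption \ref{ass:pack}, the process $X^R$ on this range has $\eps$-covering numbers at most $C(\ell/\eps)^Ce^{w\ell}$. Cover it by $C\ell^Ce^{w\ell}$ balls of radius $1/\ell$. On each ball, Dudley's bound for the expected maximum of $X^R$ is $C/\sqrt\ell$. By Borell's inequality, the probability that $|X^R|>q+\pen_v(|R|)$ for some $R$ in the range is at most
\[
C_q\,\ell^C\exp\big(-(v-w)\ell-q\sqrt{2v\ell}\big).
\]
For admissible $q$ this is summable over $\ell=1+k\log2$. Hence the regions with $|R|<\delta N$ exceed the level $q$ with probability at most $\eta_q(\delta)$, uniformly in $n$, where $\eta_q(\delta)\to0$ as $\delta\to0$. With Lemma \ref{lem:disc} we obtain
\[
\PP[M^{2\delta}>q]\le\liminf_n\PP[M_n^{[r_n]}>q]\le\limsup_n\PP[M_n^{[r_n]}>q]\le\PP[M^{\delta/2}\ge q]+\eta_q(\delta).
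\]
Now $M^\delta\nearrow M$ as $\delta\searrow0$. Together with \eqref{eq:transfer}, this gives $\PP[T_n^{[r_n]}>q]\to\PP[M>q]$ at all admissible continuity points. It also gives $\PP[M>q]\le\PP[M^{\delta/2}\ge q]+\eta_1(\delta)$ for $q\ge1$. Since $W$ is bounded on a VC class, $M^{\delta/2}$ is finite, and so is $M$. This proves the first assertion and the case $v>w$.

Let $M\ge0$ almost surely and $q<0$. Theorem \ref{thm:approx} for the regions with $|R|\ge\delta N$, together with Lemma \ref{lem:disc}, gives $\liminf_n\PP[T_n^{[r_n]}>q]\ge\PP[M^{2\delta}>q]$. The right-hand side tends to one as $\delta\to0$. The last assertion follows from Example \ref{ex:sets} and Theorem \ref{thm:ball}.
\end{proof}

\subsection{Proofs of Section \ref{sec:rates}}
\begin{proof}[Proof of Theorem \ref{thm:rates}]
The upper bound in (a) is Corollary \ref{cor:rate}(a). Put $r_1=L^{10}$, $r_2=e^{\sqrt L}$ and $r_3=N/\sqrt n$.

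\textit{Step (i): Upper bound in (b).} Let $a_n=(2L)^{\kappa/(2\kappa+2)}$, and note that $\log L=o(a_n)$ and $a_n=o(\sqrt L)$. Parametrize the level as $q=q(x)=x(2L)^{-1/(2\kappa+2)}$. Then
\[
q\sqrt{2L}=xa_n,\qquad q^{-\kappa}=x^{-\kappa}a_n.
\]
All estimates below are uniform for $x$ in compact subsets of $(0,\infty)$. Write $\Gamma_r(q)=\PP[M_n^{[r]}\le q]$. We claim that
\begin{equation}\label{eq:cdf}
\Psi_r(q),\ \Gamma_r(q)=\exp\big(-(Hx^{-\kappa}+o(1))a_n\big)\qquad\text{for }1\le r\le r_3.
\end{equation}

For $\Gamma_{r_3}$ this follows from Lemma \ref{lem:disc} and Theorem \ref{thm:ball}, since $q^{-3}=O(L^{1/4})$. By Lemma \ref{lem:cells}(c), the regions with $|R|<r_3$ exceed the level $q$ with probability at most $CL^Ce^{-q\sqrt{\log n}}+1/N=o(1)$. So the Gaussian correlation inequality gives $\Gamma_1(q)\ge\Gamma_{r_3}(q)/2$ for large $n$. This proves \eqref{eq:cdf} for all $\Gamma_r$. By Theorem \ref{thm:approx},
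\begin{equation}\label{eq:mid}
|\Psi_r(q)-\Gamma_r(q)|\le CL^Ce^{-\sqrt L/2}\qquad\text{for }r\ge r_2,
\end{equation}
which proves \eqref{eq:cdf} for $\Psi_r$ with $r\ge r_2$.

For $|R|<r_2$ we have $\pi_R\le Ce^{-q\sqrt{2L}}$. Apply Lemma \ref{lem:cells}(c) to these regions. Then apply Lemma \ref{lem:dec} to each $E_B$, with $r=r_3$, $\eta=n^{-1/5}$ and $A$ large. This gives
\begin{equation}\label{eq:small}
0\le\Psi_{r_2}(q)-\Psi_1(q)\le CL^Ce^{-q\sqrt{2L}}\,\Psi_{r_3}(q+n^{-1/5})+\frac CN=e^{-(x+Hx^{-\kappa}+o(1))a_n}.
\end{equation}
The right-hand side is $o(\Psi_{r_2}(q))$, which completes the proof of \eqref{eq:cdf}.

The bound \eqref{eq:small} holds for $\Gamma$ as well. With \eqref{eq:mid} we obtain
\[
|\Psi_1(q)-\Gamma_1(q)|\le e^{-(x+Hx^{-\kappa}+o(1))a_n}.
\]
Below $q(x_0)$, both distribution functions are at most $e^{-(Hx_0^{-\kappa}+o(1))a_n}$. Above $q(x_1)$, their difference is at most $e^{-(x_1+o(1))a_n}$ by Corollary \ref{cor:rate}(a). Take $x_0$ small and $x_1$ large. The upper bound in (b) follows from
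\begin{equation}\label{eq:min}
\min_{x>0}\,(x+Hx^{-\kappa})=\frac{\kappa+1}\kappa(\kappa H)^{1/(\kappa+1)}.
\end{equation}

\textit{Step (ii): Lower bounds.} Let $q$ be fixed in case (a). In case (b) let $q=q(x)$, where $x$ is the minimizer in \eqref{eq:min}. Choose $p\asymp N/L^2$ disjoint lattice cubes $B_j\in\cR_n$ with $b\asymp L^2$ points each, and put $E_j=\{T_{B_j}>q+\pen_v(b)\}$. By Lemma \ref{lem:local},
\[
\mu:=\sum_j\PP[E_j]=N^{1-v}e^{-q\sqrt{2vL}}L^{O(1)}=o(1).
\]
Apply Bonferroni's inequality, and then Lemma \ref{lem:dec} to the events $E_j$ and $E_j\cap E_k$ with $r=r_1$ and $\eta=1/L$. This gives
\[
\tau:=\PP[T_n^{[r_1]}\le q<T_n]\ge\mu\,\Psi_{r_1}(q-1/L)-\mu^2\,\Psi_{r_1}(q+1/L)-1/N.
\]
In case (a), $\liminf_n\Psi_{r_1}(q-1/L)\ge\PP[M<q/2]>0$ by Theorems \ref{thm:limit} and \ref{thm:ball}. Hence $\tau\ge c\mu$. In case (b), \eqref{eq:cdf} gives $\tau\ge e^{-(x+Hx^{-\kappa}+o(1))a_n}$. In both cases $N\tau\to\infty$.

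On the event defining $\tau$, the maximum $T_n$ is attained at a region with fewer than $L^{10}$ points. Its value is determined by the two integers $|R|$ and $\sum_{i\in R}Y_i$. Outside an event of probability $1/N$ we have $\max_i|Y_i|\le CL$, which leaves at most $CL^{21}$ possible values. So $T_n$ has an atom of mass at least $cL^{-21}\tau$ at a point above $q$. Since $M_n$ has no atoms, $\Delta_n(q)$ is at least half of this mass. This proves equality in (a) and (b).

\textit{Step (iii): Part (c).} Let $\eta=C_1L^{-1/2}\log L$ with $C_1$ large. By Lemma \ref{lem:local}, $p\,\PP[T_{B_1}>\sqrt{2L}-\eta]\to\infty$. By independence, $T_n\ge(1-\sqrt v)\sqrt{2L}-\eta$ with probability tending to one.

For the upper bound, apply Lemma \ref{lem:cells}(c) with penalty constant $1$ and level $\eta$ to the regions with $\ell(|R|)>L/2$. With probability tending to one they all satisfy $T_R\le\pen_1(|R|)+\eta$, so they contribute at most $(1-\sqrt v)\sqrt{2L}+\eta$. By Theorem \ref{thm:limit} with penalty constant $1$, the other regions contribute at most $(1-\sqrt v)\sqrt L+O_{\PP}(1)$.
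\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
Parts (a) and (b) use one construction. Let $b$ be an integer with $C_1L\le b\le L^3$, where $C_1$ is large, and put $\ell=\ell(2b)$. Choose $\sqrt\ell/2\le t_1\le t_2\le\sqrt\ell$ with $t_1^2+t_2^2=2w\ell$. Take two groups of intervals of length $b$, all disjoint, with $\lfloor e^{t_k^2/2}\rfloor$ intervals in group $k$. They fit into $I_n^1$ for large $n$. Let $\cR_n$ consist of the unions of one interval from each group.

Assumption \ref{ass:pack} holds. Indeed, if $\eps r\ge4b$, a packing has at most one member. Otherwise it has at most $e^{w\ell}\le(2e/\eps)^w(N/r)^w$ members.

Put $m_n=(t_1+t_2)/\sqrt2-\sqrt{2v\ell}$ and $\eta=2L^{-1/2}\log L$. By a union bound, with probability tending to one, $|X^B|\le t_k$ for all intervals $B$ of group $k$. Hence $\PP[M_n\le m_n]\to1$.

Let $s_k=(t_k-\eta)/\sqrt b$. By Lemma \ref{lem:local}(c) and independence, with probability tending to one, group $k$ contains an interval with $Z^B/\sqrt b>\chi(s_k)$. Since $\chi''(0)=\gamma/3>0$ and $s_1,s_2$ are small, the union $R$ of these two intervals satisfies
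\[
\frac{Z^R}{\sqrt{2b}}>\frac{\chi(s_1)+\chi(s_2)}2\ge\chi\Big(\frac{s_1+s_2}2+c(s_2-s_1)^2\Big).
\]
By Lemma \ref{lem:local}(b), with probability tending to one,
\begin{equation}\label{eq:gain}
T_n\ge m_n-\sqrt2\,\eta+c(t_2-t_1)^2/\sqrt b.
\end{equation}
The same argument with $\chi(s)=s$ gives $\PP[M_n\ge m_n-\sqrt2\,\eta]\to1$.

(a) Take $b=\lceil L^a\rceil$, $t_1=\sqrt\ell/2$ and $t_2=\sqrt\ell$. Then $w=5/8$, and $v=9/16$ gives $m_n=0$. The last term in \eqref{eq:gain} is of order $L^{1-a/2}$. It dominates $\eta$ for $a<3$ and diverges for $a<2$.

(b) Take $b=\lceil C_1L\rceil$ and $t_{1,2}=(\ell/2-\sqrt\ell)^{1/2}\mp\ell^{1/4}$. Then $w=1/2$, and $v=1/2$ gives $m_n\to-1$. The last term in \eqref{eq:gain} is bounded away from zero, so any $q$ slightly above $-1$ works.

(c) For each $n\ge4$ choose $p\asymp n^{3/2}$ disjoint horizontal runs of $b=\lceil\sqrt n\rceil$ points of $I_n^2/n$. Enclose each run in a closed rectangle in $[0,1]^2$ of height $2^{-n}$ which contains no other point of $I_n^2/n$. Let $\cR^*$ consist of all unions of two such rectangles belonging to the same $n$. It satisfies Assumption \ref{ass:reg}, and hence $\#\cR_n$ is polynomial in $n$.

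The continuum packing condition with $v=1$ requires that any collection of sets of measure at most $\delta$, with pairwise symmetric differences of measure above $\delta\eps$, has at most $C\eps^{-C}\delta^{-1}$ members. At most one member has measure at most $\delta\eps/2$. The others belong to some $n\le\log_2(4/(\delta\eps))$, so there are at most $C\log^4(4/(\delta\eps))$ of them. Thus the condition holds.

The $O(n^3)$ sets belonging to $n$ have penalty at least $c\sqrt n$ in $M$, so $M<\infty$ by the Borel--Cantelli lemma. On the lattice, the two largest of the $p$ independent standardized sums over runs both equal $(1+o_{\PP}(1))\sqrt{3\log n}$. The union of these two runs has penalty $(1+o(1))\sqrt{3\log n}$. Hence $M_n^{[\sqrt n]}\ge(\sqrt6-\sqrt3+o_{\PP}(1))\sqrt{\log n}$.
\end{proof}

\appendix
\section{Packing numbers of Example \ref{ex:sets}}\label{app}
By \citet{Haussler}, a system of subsets of a finite set $D$, with VC-dimension at most $\nu$ and pairwise symmetric differences larger than $\eps|D|$, has at most $C_\nu\eps^{-\nu}$ members for $0<\eps\le1$. Taking $D=I_n^d$, and $\eps r/N$ in place of $\eps$, gives $w=\nu$. The same bound shows that a VC class satisfies Assumption \ref{ass:pack} as soon as, for each $r$, there are at most $C\ell(r)^C(N/r)^w$ sets $D$ with $|D|\le Cr$ such that every region with $|R|\le r$ lies in one of them.

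\textit{Hyperrectangles and hypercubes.} Let $R$ be a lattice box with side lengths $l_j$ and $|R|\le r$. Choose $h_j=n2^{-m_j}$ with $m_j\in\mathbb N_0$ and $l_j\le h_j<2l_j$. If necessary, repeatedly double some $h_j<n$, until $r\le\prod_jh_j\le2^dr$. Then $R$ lies in $\prod_j(z_jh_j,(z_j+2)h_j]$ for some integers $0\le z_j<2^{m_j}$. This set has at most $6^dr$ lattice points. There are at most $C\ell(r)^{d-1}$ choices of $(m_j)$, and for each of them at most $N/r$ choices of $(z_j)$. So $w=1$ for hyperrectangles, and hence for their subsystem of hypercubes.

\textit{Half-spaces.} After reflecting and shifting coordinates, $R=\{i\in\{0,\dots,n-1\}^d:\sum_ja_ji_j\le\alpha\}$ with all $a_j\ge0$. Let $l_j$ be the largest $j$th coordinate of a point of $R$. Then $a_jl_j\le\alpha$, so $R$ contains the lattice points of $\prod_j[0,l_j/d]$. Hence $R$ lies in the box $\prod_j[0,l_j]$, which has at most $\min\{N,d^dr\}$ lattice points. In the construction above only $z=0$ is then needed, for each of the $2^d$ corners. This gives $w=0$.

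\end{document}
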